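# Loss of ferromagnetism and the percolation endpoint of the Blume-Capel model with Gaussian crystal-field disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the square-lattice Blume-Capel ferromagnet with exchange $J$ and independent Gaussian crystal fields of mean $\bar D$ and width $\sigma$. Recent simulations suggested that $T_c$ stays positive however large $\sigma$ becomes. We prove that it does not. The spontaneous magnetization vanishes at every temperature if $\sigma\ge(4J-\bar D)/z_c$, where $z_c\approx0.235$ is the Gaussian quantile of the site percolation threshold, and also if $\bar D\ge2J$. We then determine, for every $\sigma>0$, where the ordered phase ends at low temperature. The transition line $D_c(T)$ reaches $T=0$ at the percolation threshold $D_0(\sigma)$ of a random-field Ising ground state, and
$$cT\le D_0-D_c(T)\le(3\ln2+o(1))\,T$$
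with $c>0$. The line therefore approaches its endpoint linearly, in contrast to the logarithmic law of the diluted Ising ferromagnet.

## I. Introduction

The Blume-Capel (BC) model [1] describes a ferromagnet whose sites can be empty, with a crystal field that sets the cost of occupation. Its clean version is well understood, in part through random-cluster methods [2]. Versions with a random crystal field have been used for helium mixtures in aerogel [3], and the Gaussian case has been treated in mean-field theory [4].

Silverman *et al.* [5] recently simulated the Gaussian model on the square lattice for $\sigma/J\le6$. They found that $T_c$ decreases slowly with $\sigma$ and predicted that it remains finite at large $\sigma$. Their supporting local density approximation (LDA) gives $T_c\to T_c^{\rm Ising}/2$ as $\sigma\to\infty$, and $T_c>0$ even for $\bar D\ge2J$. They also observed the suppression of first-order behavior. We do not revisit that question, since the Aizenman-Wehr theorem [6] excludes an equilibrium density jump for every $\sigma>0$.

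Earlier work points to a role for percolation. For a bimodal crystal field, the approximate renormalization group of Branco and Boechat [7] sends the zero-temperature transition to a percolation fixed point. Cardy and Jacobsen [8] related disordered first-order transitions to the random-field Ising model (RFIM), and Seppälä and Alava [9] studied percolation of its ground state numerically. Rigorous results exist for independently diluted Ising magnets. They order at low temperature above the percolation threshold [10], and for bond dilution $e^{-2J/T_c}$ is of order $p-p_c$ [11]. These results do not locate the BC phase boundary, because BC vacancies are correlated and fluctuate thermally.

This paper disproves the prediction of Ref. [5], with explicit bounds valid at all temperatures. It also identifies the zero-temperature endpoint of the transition line and proves a linear law near it, at every disorder strength. To our knowledge both results are new.

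Section II defines the model and the tools. Section III treats strong disorder, the low-temperature transition line, and the critical disorder strength. Section IV concludes, and the appendices prove the main comparison inequality.

## II. Model and methods

### A. Model

On a rectangular box $\Lambda\subset\mathbb Z^2$ containing the origin, the Hamiltonian is
$$
H=-J\sum_{\langle xy\rangle}s_xs_y+\sum_{x\in\Lambda}D_xs_x^2,\qquad s_x\in\{-1,0,1\},\tag{1}
$$
with $J>0$ and $s_x=+1$ outside $\Lambda$. The $D_x$ are independent Gaussians with mean $\bar D$ and variance $\sigma^2>0$. We write $\beta=1/T$, $\langle\cdot\rangle$ for thermal averages and $\mathbb E$ for disorder averages. The spontaneous magnetization is
$$m(T,\bar D,\sigma)=\lim_{\Lambda\uparrow\mathbb Z^2}\mathbb E\langle s_0\rangle .$$
The limit exists by the FKG inequality, and it is nonincreasing in $\bar D$ by Griffiths' inequality. We call the system ordered if $m>0$.

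Forbidding $s=-1$ leaves a lattice gas. For $A\subset\Lambda$, put $\bar A=A\cup\Lambda^c$ and $D(A)=\sum_{x\in A}D_x$. Let $e(A)$ count the bonds with both ends in $\bar A$ and at least one end in $\Lambda$. The energy is
$$
h(A)=D(A)-Je(A)=\sum_{x\in A}(D_x-2J)+\frac J2|\partial\bar A|+\text{const},\tag{2}
$$
where $\partial\bar A$ is the set of bonds with exactly one end in $\bar A$. This is the RFIM with coupling $J/4$ and fields $J-D_x/2$. Occupying $x$ changes $h$ by $D_x-Jn_x$, where $n_x\le4$ counts its occupied neighbors.

Let $\nu_{T,D}$ be the Gibbs measure of $h$. Let $G(D)$ be the almost surely unique minimizer of $h$, which is also the occupied set of every ground state of (1). Adding a number to $D$ means adding it at every site.

Let $O(A)=1$ if a nearest-neighbor path in $\bar A$ joins the origin to $\Lambda^c$, and $O(A)=0$ otherwise. For a spin configuration, $O$ is evaluated on the set of $+$ spins. Define
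$$
\theta(\bar D,\sigma)=\lim_{\Lambda\uparrow\mathbb Z^2}\mathbb E\,O(G(D)),\qquad D_0(\sigma)=\sup\{\bar D:\theta(\bar D,\sigma)>0\}.\tag{3}
$$

Finally, let $\Phi$ be the standard normal distribution function, $p_c$ the site percolation threshold of $\mathbb Z^2$, and $z_c=\Phi^{-1}(p_c)$. Rigorously $p_c\ge0.556$ [12], so $z_c>0.14$. Numerically $p_c\approx0.5927$ [13], so $z_c\approx0.2346$.

### B. Correlation inequalities

We use three standard facts.

**(i) Monotonicity [14,15].** Suppose the log-weight $f$ of a finite system is supermodular, meaning $f(s\vee s')+f(s\wedge s')\ge f(s)+f(s')$. Then increasing functions are positively correlated (FKG). The conditional law of some variables, and their largest maximizer, increase with the remaining variables and with linear fields. Supermodularity survives summing or maximizing the weight over some variables. This applies to (1) and (2), also when $-1$ is forbidden at some sites. We also use Holley's criterion: one measure dominates another if its single-site conditional probabilities are larger whenever its surrounding configuration is larger.

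**(ii) Random clusters [14].** Given the occupied set $A$, the spins form an Ising model on $\bar A$. In its random-cluster representation the boundary cluster is $+$ and the other clusters have independent fair signs. Thus $\langle s_0\rangle_A$ is the probability that the origin lies in the boundary cluster. The open bonds dominate independent bond percolation with parameter $\tanh\beta J$.

**(iii) Counting.** In a graph of maximal degree $\Delta$, at most $(e\Delta)^n$ connected sets of size $n$ contain a given vertex.

Fact (ii) gives $\langle s_0\rangle\le\langle O\rangle$. Conditioning on the increasing event that no spin is $-1$ gives $\nu_{T,D}$, so by FKG
$$
\langle s_0\rangle\le\langle O\rangle\le\nu_{T,D}(O).\tag{4}
$$

### C. Ground-state comparison

Our main tool says that, after disorder averaging, thermal fluctuations of the lattice gas are worth only a shift of $o(T)$ in the crystal field.

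**Proposition 1.** *Fix $\sigma>0$, $\varepsilon>0$ and a bounded interval of values of $\bar D$. For all sufficiently small $T$, every box $\Lambda$ and every increasing function $F$,*
$$
\mathbb E\,F(G(D+\varepsilon T))\le\mathbb E\,\nu_{T,D}(F)\le\mathbb E\,F(G(D-\varepsilon T)).\tag{5}
$$

The proof is in Appendices A and B. It matters that $\varepsilon$ is arbitrary, because the entropy that tilts the transition line is itself of order $T$.

## III. Results

### A. Absence of order at strong disorder

**Theorem 1.** *Let $\sigma>0$. If*
$$\bar D\ge\min\{2J,\;4J-z_c\sigma\},$$
*then $m=0$ at every $T>0$. If $\bar D>4J-z_c\sigma$, then $\mathbb E\langle s_0\rangle$ decays exponentially in the distance from the origin to $\Lambda^c$, at a rate independent of $T$.*

*Proof.* Put $\lambda(t)=1/(1+e^{-t})$. Under $\nu_{T,D}$, the conditional probability that $x$ is occupied is at most $\lambda(\beta(4J-D_x))$. The averaged gas is therefore dominated by independent site percolation with density
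$$
p=\mathbb E\,\lambda(\beta(4J-D_x))=\mathbb E\,\Phi\!\left(\frac{4J-\bar D-T\mathcal L}{\sigma}\right),
$$
where $\mathcal L$ is a symmetric random variable with distribution function $\lambda$.

For $z>0$ and $t\ne0$ we have $\Phi(z+t)+\Phi(z-t)<2\Phi(z)$. Hence $p<\Phi(z)$ whenever $z>0$ and $(4J-\bar D)/\sigma\le z$. If $\bar D\ge4J-z_c\sigma$, take $z=z_c$ to get $p<p_c$. If the inequality is strict, take $z<z_c$ independent of $T$. Both claims for this range now follow from (4) and exponential decay in subcritical percolation [16].

By monotonicity, it remains to treat $\bar D=2J$. The two-dimensional Gaussian RFIM almost surely has a unique Gibbs state [6]. Its disorder average $\bar\nu$ is invariant under the lattice symmetries and, by (2), under exchange of occupied and vacant sites.

The measure $\bar\nu$ is positively associated, by FKG for the spins and for the independent fields. It is also mixing. Indeed, for increasing local events in two disjoint, nonadjacent boxes, the joint probability is at least the product of their probabilities. It is at most the corresponding product with occupied boundary conditions on each box, and these bounds converge as the boxes grow.

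Gandolfi, Keane and Russo [17] proved the following for positively associated measures that are invariant under axis reflections, and invariant and ergodic under each coordinate translation: if occupied sites percolate, all vacant clusters are finite. Exchange symmetry thus rules out percolation under $\bar\nu$.

Finally, a path to $\Lambda^c$ must leave every smaller box. So $\lim_\Lambda\mathbb E\,\nu_{T,D}(O)$ is at most the percolation probability under $\bar\nu$, and (4) gives $m=0$. ∎

For $\bar D=J$, the main case simulated in Ref. [5], Theorem 1 gives $T_c=0$ for all $\sigma\ge22J$. With the numerical value of $p_c$, this becomes $\sigma\ge12.8J$. The simulations at $\sigma\le6J$ are not contradicted, but their extrapolation and both LDA predictions are. At large $\sigma$ about half of the sites are frozen vacant, and the other half do not percolate.

### B. The low-temperature transition line

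Write $D_c(T,\sigma)=\sup\{\bar D:m(T,\bar D,\sigma)>0\}$.

**Theorem 2.** *Fix $\sigma>0$ and a bounded interval of values of $\bar D$. There is $c>0$ such that, for every $\varepsilon>0$ and all $T$ below some $T_0>0$,*
$$
\theta\big(\bar D+(3\ln2+\varepsilon)T,\sigma\big)\le m(T,\bar D,\sigma)\le\theta(\bar D+cT,\sigma).\tag{6}
$$
*In particular, choosing an interval around $D_0(\sigma)$,*
$$
cT\le D_0(\sigma)-D_c(T,\sigma)\le(3\ln2+\varepsilon)T.\tag{7}
$$

Section III C shows independently that $D_0$ is finite.

The upper bound in (6) comes from the entropy $\ln2$ of an isolated spin, which is lost when that spin joins a cluster. We compare this local effect with a uniform shift, in the spirit of the enhancement method of Aizenman and Grimmett [18].

**Proposition 2.** *Fix $\sigma$ and a bounded interval of values of $\bar D$. There is $c'>0$ such that, for all small $T$ and every box $\Lambda$ tiled by the $3\times3$ blocks centered on $(1,1)+3\mathbb Z^2$,*
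$$\mathbb E\langle O\rangle\le\mathbb E\,\nu_{T,D+c'T}(O).$$

*Proof.* Each block consists of a center and a ring of eight sites, and the origin lies on a ring. First forbid $-1$ on all rings, which increases $\langle O\rangle$ by FKG. Then visit the blocks one at a time, forbidding $-1$ at the center and raising the nine fields by $c'T$. The final measure is $\nu_{T,D+c'T}$, so it suffices to show that no visit decreases $\mathbb E\langle O\rangle$.

*Reduction to one block.* Fix a block with center $y$ and ring $R$, and condition on all fields outside it. Let $\eta\subset R$ be the set of $+$ spins on the ring. Summing over the outside spins gives a weight $e^{\beta U(\eta)}$ with $U$ supermodular. The single-site increments of $U$ lie in $[0,2J]$, since a ring site has at most two outside neighbors and their spins are $0$ or $1$.

The conditional expectation of $O$ is increasing in the block spins. It does not depend on $s_y$ when $\eta=\emptyset$ or $\eta=R$. Call these two values $o$ and $o+I$; all other values lie between them.

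Let $v_-$ and $v_+$ denote $\langle O\rangle$ as a function of the nine fields, with $s_y=-1$ allowed and forbidden respectively. By FKG, $v_+\ge v_-$ everywhere. We now find fields for which the difference is at least $I/10$.

*Choice of fields.* Number the ring sites $x_1,\dots,x_8$. Following the greedy construction for submodular functions [19], put
$$d_{x_i}=U(\{x_1,\dots,x_i\})-U(\{x_1,\dots,x_{i-1}\})\in[0,2J].$$
Supermodularity gives $U(\eta)-U(\emptyset)\le d(\eta)$, with equality for $\eta=R$. On the ring, write
$$D_x=d_x+J+J\,\mathbf 1[x\text{ adjacent to }y]+u_x,$$
and consider the event
$$
D_y\in[-2J,-J],\qquad |u_x|\le J/16\ \ (x\in R),\qquad|u(R)|\le T.\tag{8}
$$
For $T\le J/128$, this event has probability at least $c_1T$, with $c_1>0$ independent of the outside fields. To see this, take seven of the $u_x$ within $J/128$ of zero and the eighth within $T$ of minus their sum. The Gaussian density is bounded below on that set.

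*The gain.* After summing over $s_y$, the weight of $\eta$ is proportional to
$$
w(\eta)\exp\beta\big[U(\eta)-U(\emptyset)-d(\eta)-Jk(\eta)-u(\eta)\big].
$$
Here $k(\eta)$ is $|\eta|$ minus the number of ring bonds within $\eta$. It vanishes for $\eta=\emptyset,R$ and is at least 1 otherwise. If $y$ has $n$ neighbors in $\eta$, the prefactor is
$$w(\eta)=1+e^{\beta(D_y-Jn)}+e^{-2\beta Jn},$$
where the last term is present only if $s_y=-1$ is allowed.

On the event (8) we have $1\le w\le3$, so every $\eta\ne\emptyset,R$ has probability at most $3e^{-\beta J/2}$. Up to exponentially small errors, $w(R)=1$, while $w(\emptyset)$ is 2 if $-1$ is allowed and 1 if not. With $t=-\beta u(R)\in[-1,1]$, this gives
$$
v_+-v_-\ge I\big[\lambda(t)-\lambda(t-\ln2)-Ce^{-\beta J/2}\big]\ge I/10
$$
for small $T$, where $C$ is an absolute constant. Hence $\mathbb E(v_+-v_-)\ge c_1TI/10$.

*The loss.* Raising nine Gaussian means by $c'T$ changes their law by at most $2c'T/\sigma$ in total variation. It therefore lowers $\mathbb Ev_+$ by at most $2c'TI/\sigma$. With $c'=c_1\sigma/20$, the gain covers the loss. ∎

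*Proof of Theorem 2.* For the upper bound in (6), combine the first inequality in (4), Proposition 2, and Proposition 1 with $\varepsilon=c'/2$. This gives $c=c'/2$.

For the lower bound, note that the occupied set $A$ of the BC model has weight $e^{-\beta D(A)}Z(A)$, where $Z(A)$ is the Ising partition function. If $x\notin A$ has $n$ neighbors $y$ in $\bar A$, then
$$
\frac{Z(A\cup\{x\})}{Z(A)}=\Big\langle2\cosh\Big(\beta J\sum_ys_y\Big)\Big\rangle_A\ge2^{1-n}e^{\beta Jn}\ge\tfrac18e^{\beta Jn}.
$$
For $n\ge1$ this holds because, by (ii), the $n$ neighbors agree with probability at least $2^{1-n}$. For $n=0$ the ratio is 2. By Holley's criterion, $A$ dominates $\nu_{T,D+3T\ln2}$.

Let $F(A)$ be the probability that $\bar A$ joins the origin to $\Lambda^c$ when each bond is kept independently with probability $\tanh\beta J$. This function is increasing, so (ii) and Proposition 1 give
$$
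\mathbb E\langle s_0\rangle\ge\mathbb E\,F(G(D')),\qquad D'=D+(3\ln2+\varepsilon/2)T .
$$

It remains to absorb the discarded bonds. Assign each bond to one of its endpoints in $\Lambda$, and mark a site if a bond assigned to it is discarded. The marks are independent and have probability at most $8e^{-2\beta J}$. Set $D''_x=+\infty$ at marked sites and $D''_x=D'_x$ elsewhere. Then $G(D'')\subset G(D')$ contains no marked site, so $\mathbb EF(G(D'))\ge\mathbb E\,O(G(D''))$.

Since $e^{-2\beta J}=o(T)$, for small $T$ and all $t\in[0,4J]$ we have
$$
\mathbb P(D''_x\le t)\ge\mathbb P(D'_x+\varepsilon T/2\le t).
$$
Couple these two variables by their quantiles. Then the first is at most the second, unless both are negative or both exceed $4J$. Moving a field within either of those ranges leaves the ground state unchanged. Thus $G(D'')$ dominates $G(D'+\varepsilon T/2)$, which proves (6).

Equation (7) follows from (6), the definition of $D_0$, and the monotonicity of $m$ and $\theta$ in $\bar D$. ∎

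Let $\delta=D_0-\bar D>0$ be small. By (7), the system is ordered for $T<\delta/(3\ln2+\varepsilon)$ and disordered for $\delta/c<T<T_0$. The transition temperature on this branch is thus of order $\delta$. In the diluted Ising magnet it is of order $J/|\ln(p-p_c)|$ [11]. The difference is that a continuous crystal field supplies vacancy excitations of arbitrarily small energy, whereas breaking a bond costs $2J$.

### C. The critical disorder strength

**Theorem 3.** *For every $\sigma>0$,*
$$
\max\{J-z_c\sigma,\;2J-3\sigma\}\le D_0(\sigma)\le\min\{2J,\;4J-z_c\sigma\}.\tag{9}
$$
*At all sufficiently low temperatures, the system is ordered if $\bar D<D_0(\sigma)$ and disordered if $\bar D\ge D_0(\sigma)$. For $\bar D\le J$ there is a single threshold $\sigma_c(\bar D)$, with the first alternative holding for $\sigma<\sigma_c$ and the second for $\sigma>\sigma_c$. It satisfies*
$$
\max\Big\{\frac{J-\bar D}{z_c},\frac{2J-\bar D}{3}\Big\}\le\sigma_c\le\frac{4J-\bar D}{z_c}.\tag{10}
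$$

*Proof.* The dichotomy follows from (6). Together with Theorem 1, it gives the upper bound in (9).

Next write $D_x=\bar D+\sigma g_x$, $b=(\bar D-J)/\sigma$ and $j=J/\sigma$, so that
$$
h(A)/\sigma=\sum_{x\in A}(g_x+b)-j\,[e(A)-|A|].
$$
Let $\mathcal C$ be the part of the ground state $G$ that is joined to $\Lambda^c$. We claim that, at fixed $b$ and $g$, $\mathcal C$ increases with $j\ge0$.

Let $G'$ be the ground state at $j'>j$, and suppose $S=\mathcal C\setminus G'$ is nonempty. Let $\ell$ count the bonds within $\bar G$ that touch $S$. A spanning forest of $\mathcal C$ rooted in $\Lambda^c$ shows that $\ell\ge|S|$. Removing $S$ from $G$ raises the energy, so
$$\sum_{x\in S}(g_x+b)<j(\ell-|S|)\le j'(\ell-|S|).$$
Adding $S$ to $G'$ creates at least those $\ell$ bonds, so it lowers the energy at $j'$. This contradiction proves the claim.

The critical value of $b$, namely $(D_0(\sigma)-J)/\sigma$, is therefore nonincreasing in $\sigma$. It is at least its value at $j=0$, which is $-z_c$. This gives $D_0\ge J-z_c\sigma$. For $\bar D\le J$, the quantity $(\bar D-J)/\sigma$ is nondecreasing in $\sigma$, so there is a single threshold.

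Finally, suppose $2J-\bar D\ge3\sigma$. If $O(G)=0$, planar duality gives a vacant cluster $S$, with diagonal adjacency allowed, that contains or surrounds the origin. Filling $S$ cannot lower (2), so $\sum_S(D_x-2J)\ge0$. For a given set of size $n$, this has probability at most $e^{-9n/2}$. By (iii) there are at most $n(8e)^n$ candidate sets. Since $\sum_nn(8e^{-7/2})^n<1$, we get $\theta>0$. This completes (9), and (10) follows. ∎

The condition $\bar D\le J$ covers both values used for the second-order line in Ref. [5]. With the numerical $p_c$, (10) gives approximately $4.3\le\sigma_c/J\le17.1$ at $\bar D=0$, and $\sigma_c/J\le12.8$ at $\bar D=J$.

## IV. Conclusions

Sufficiently strong Gaussian crystal-field disorder destroys ferromagnetism on the square lattice at every temperature. At any disorder strength, the model orders at low temperature exactly when $\bar D$ lies below the percolation threshold of the associated RFIM ground state. The transition line leaves that threshold linearly in $T$, toward smaller $\bar D$. The threshold $\sigma_c$ can thus be measured from ground states alone, for example by the minimum-cut methods of Ref. [9].

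Two questions remain open. We have bounded the slope in (7) on both sides but have not shown that it converges. Also, for $\sigma_c<\sigma<(4J-\bar D)/z_c$ we have excluded order only at low temperature, so a reentrant ordered window at intermediate temperatures is not ruled out in that range.

## Appendix A: Two comparison lemmas

The first lemma exchanges one small centered perturbation for another, at the cost of a shift of order $T^2$.

**Lemma 1.** *Let $W$ be a set of at most $w$ sites, carrying independent Gaussian fields of variance $\sigma^2$ with means in a bounded interval. Let $a$ and $o$ be functions of $\zeta\subset W$. Assume that $o$ is increasing, and that $-a$ is supermodular with single-site increments in $[0,4J]$. Let $g(a,D)$ be the value of $o$ at the minimizer of $a(\zeta)+D(\zeta)$.*

*Let $X,X'$ be centered random functions of $\zeta$, independent of $D$, with $\mathbb E|X|^2,\mathbb E|X'|^2\le KT^2$. Then, for small $T$,*
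$$\mathbb E\,g(a+X,D)\le\mathbb E\,g(a+X',D-CT^2).$$
*The constant $C$ and the range of $T$ depend only on $w,K,\sigma,J$ and the interval.*

*Proof.* Put $I=o(W)-o(\emptyset)$. For an arbitrary function $a$, the probability that $\zeta$ is the minimizer is the joint distribution function of the Gaussians $Y_{\zeta'}=D(\zeta)-D(\zeta')$, $\zeta'\neq\zeta$, evaluated at $a(\zeta')-a(\zeta)$.

No three vertices of a cube are collinear, so these Gaussians are pairwise nondegenerate. Each partial derivative of the distribution function is a Gaussian density times a conditional probability for the remaining $Y$'s. Both factors are bounded and Lipschitz, uniformly in the means.

Hence $a\mapsto\mathbb Eg(a,D)$ has a gradient with Lipschitz constant at most $C_1I$. By Taylor's formula, adding $X$ or $X'$ changes it by at most $C_1IKT^2$.

For the given $a$, the function $g(a,D)$ is nonincreasing in $D$. It equals $o(W)$ if all $D_x<0$, and $o(\emptyset)$ if all $D_x>4J$. Write $D=D^\perp+u$, where $u$ is the average field on $W$ and is independent of $D^\perp$. With probability bounded below, all $|D^\perp_x|<J$. In that case, for $0\le t\le J$,
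$$
\int\big[g(a,D^\perp+u-t)-g(a,D^\perp+u)\big]\,du=tI .
$$
The integrand is nonnegative and supported in $[-J,6J]$, where the density of $u$ is bounded below. Thus $\mathbb Eg(a,D-t)-\mathbb Eg(a,D)\ge c_2tI$. Taking $t=2C_1KT^2/c_2$ proves the lemma. ∎

The second lemma bounds a Gibbs measure by a randomly perturbed ground state. Random perturbations of this kind are used in perturb-and-MAP sampling [20].

**Lemma 2.** *Let $\Gamma$ be a finite graph of degree at most $\Delta$. Let $f$ be supermodular on subsets of $\Gamma$, and suppose its increment on adding a site depends only on that site's neighbors. Put $\kappa=\ln(2e\Delta)$, and let $\xi_x$ be independent exponential variables of mean 1. Then a sample $B$ with weight $e^{f(B)}$ can be coupled to $\xi$ so that $B\subset M$, where $M$ is the largest maximizer of*
$$B'\mapsto f(B')+\sum_{x\in B'}(\kappa+\xi_x).$$

*Proof.* We reveal the sites in order. Suppose a set $P$ has been revealed, and that $B_P=B\cap P$ lies in $M$ whatever values the remaining $\xi$'s take. Let $x$ be the next site. For $A\subset\Gamma\setminus P$, define
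$$
\Psi(A)=f(B_P\cup A)+\kappa|A|,\qquad\gamma=\max_{A\not\ni x}\Psi(A)-\max_{A\ni x}\Psi(A).
$$
If $\xi_x>\gamma$, then $x$ belongs to every maximizer of $\Psi(A)+\xi_x\mathbf 1[x\in A]$, and hence to $M$ by (i).

It therefore suffices to show that $q=\mathbb P(x\in B\mid B_P)\le e^{-\gamma}$. We can then place $x$ in $B$ exactly when $\xi_x>-\ln q$, which preserves both marginal laws and the induction hypothesis.

We may assume $\gamma>0$. Let $A^*$ maximize $\Psi$, so that $x\notin A^*$. For $A\ni x$, let $S$ be the component of $x$ in $A\setminus A^*$. Every neighbor of $S$ in $A\setminus S$ belongs to $A^*$. Locality and supermodularity give
$$
f(B_P\cup A)-f(B_P\cup(A\setminus S))\le f(B_P\cup A^*\cup S)-f(B_P\cup A^*)\le-\gamma-\kappa|S|.
$$
For fixed $S$, the map $A\mapsto A\setminus S$ is injective. By (iii),
$$q\le e^{-\gamma}\sum_{n\ge1}(e\Delta)^ne^{-\kappa n}=e^{-\gamma}.\qquad∎$$

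## Appendix B: Proof of Proposition 1

We prove the upper bound in (5). The argument works equally with a vacant boundary, so the lower bound follows by the symmetry $A\to\Lambda\setminus A$, $D\to4J-D$ of (2).

The method is Lindeberg's one-at-a-time replacement, with each error absorbed by a small shift of the field. A related interpolation is used for level-set percolation in Ref. [21]. Below, $C$ may depend on the integer $L$, but not on $T$, $\Lambda$ or $F$. For small $T$, all Gaussian means stay in a fixed bounded interval.

**Step 1: a sparse skeleton.** Fix $L\ge2$. For $v\in L\mathbb Z^2$, choose independent radii $r_v$, uniform on $\{L,\dots,2L-1\}$ and independent of the fields. Put
$$
\Gamma_v=\{x\in\Lambda:|x-v|_\infty=r_v\},\qquad W_v=\{x\in\Lambda:|x-v|_\infty<2L\},\qquad\Gamma=\bigcup_v\Gamma_v .
$$
Call the components of $\Lambda\setminus\Gamma$ cells. Every site is at distance less than $L$ from some $v$. Hence each cell, together with its neighbors in $\Lambda$, lies in one $W_v$, which has at most $16L^2$ sites. We hold the radii fixed until Step 4.

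**Step 2: freezing the cells.** For a union $Q$ of cells and $B\subset\Lambda\setminus Q$, let $h_Q(B)=\min_{A\subset Q}h(B\cup A)$. Define $\nu^Q$ by sampling $B$ with weight $e^{-\beta h_Q(B)}$ and adding the minimizing $A$. Thus $\nu^\emptyset=\nu_{T,D}$.

Let $V$ be a cell outside $Q$, and let $W$ consist of $V$ and its neighbors in $\Lambda$. Condition on the fields outside $W$. Under $\nu^Q$, the configuration $\zeta$ on $W$ has weight $e^{-\beta[a(\zeta)+D(\zeta)]}$. Let $o(\zeta)$ be the conditional expectation of $F$. Neither $a$ nor $o$ depends on the fields in $W$, and by (i) they satisfy the hypotheses of Lemma 1.

Under $\nu^{Q\cup V}$, the conditional law outside $W$ is the same, since it depends only on $\zeta\setminus V$. The part $\zeta\setminus V$ is now sampled with the energy $a+D$ minimized over $V$, and $\zeta\cap V$ is that minimizer.

Let $\gamma_\zeta$ be independent centered Gumbel variables. For any energies $E_\zeta$, the minimizer of $E_\zeta-T\gamma_\zeta$ has law proportional to $e^{-\beta E_\zeta}$ [20]. The two laws of $\zeta$ are therefore those of the minimizers of $a+D+X$ and $a+D+X'$, where
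$$X(\zeta)=-T\gamma_\zeta,\qquad X'(\zeta)=-T\gamma_{\zeta\setminus V}.$$
By Lemma 1, freezing $V$ and lowering the fields on $W$ by $CT^2$ does not decrease the averaged expectation of $F$.

We freeze all cells in turn. Each site belongs to at most four of the sets $W$, so each field is lowered by at most $CT^2$ in total.

**Step 3: freezing the skeleton.** The remaining variables live on $\Gamma$, with supermodular log-weight $f=-\beta h_{\Lambda\setminus\Gamma}$. Two of them interact only if they are adjacent or border a common cell. Lemma 2 thus applies with $\Delta=64L^2$ and $\kappa=\ln(128eL^2)$. The minimizers in the cells increase with the configuration on $\Gamma$, so
$$
\mathbb E\,\nu_{T,D}(F)\le\mathbb E\,F\big(G(D-CT^2-T(\kappa+\xi)\mathbf 1_\Gamma)\big).
$$

**Step 4: averaging the perturbations.** We now apply Lemma 1 to ground states. For a set $W$, condition on the fields outside it. Let $a(\zeta)+D(\zeta)$ be the energy minimized over the outside, and let $o(\zeta)$ be the value of $F$ at that minimizer. The hypotheses again follow from (i).

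First take $W=\{x\}$ for each $x\in\Gamma$, with $X(\zeta)=-T(\xi_x-1)|\zeta|$ and $X'=0$. This replaces each $\xi_x$ by 1, at the cost of lowering its field by a further $CT^2$. The total lowering is now at most
$$CT^2+T(\kappa+1)\sum_v\mathbf 1_{\Gamma_v},$$
and by monotonicity we may take it to equal this.

Next average over the radii. For each $v$ in turn, condition on the other radii and take $W=W_v$, $X'=0$ and
$$X(\zeta)=-T(\kappa+1)\big(|\zeta\cap\Gamma_v|-\mathbb E|\zeta\cap\Gamma_v|\big).$$
This replaces $\mathbf 1_{\Gamma_v}$ by its mean, which is at most $1/L$ on $W_v$, again at a cost of $CT^2$ on $W_v$. Each site belongs to at most 16 of the sets $W_v$. Therefore
$$
\mathbb E\,\nu_{T,D}(F)\le\mathbb E\,F\!\left(G\Big(D-\frac{16(\kappa+1)}{L}\,T-CT^2\Big)\right).
$$
Since $\kappa=O(\ln L)$, we can choose $L$ with $16(\kappa+1)/L\le\varepsilon/2$, and then $T$ so small that $CT\le\varepsilon/2$. This proves (5). ∎
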